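# Joint universal lossy coding and identification: a short proof from the inequalities of Fano and McDiarmid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raginsky proved that a Lipschitz parametric family of i.i.d. sources, subject to a Vapnik–Chervonenkis (VC) condition, admits fixed-rate lossy codes that compress and identify the source simultaneously. Both errors are $O(\sqrt{\log n/n})$. We give a short, self-contained proof. Its main step is a direct proof of the rate-distortion theorem with an explicit error bound that is independent of the source. The VC condition turns out to be unnecessary, and the redundancy bound holds uniformly over the family.

## 1. The theorem and its background

### Setting

Let $\mathcal X$ and $\mathcal Y$ be measurable spaces, let $\rho:\mathcal X\times\mathcal Y\to[0,K]$ be measurable with $0<K<\infty$, and fix a rate $R\ge0$. Information is measured in bits, and $\log=\log_2$. The variational distance is $d(P,Q)=\sup_B|P(B)-Q(B)|$. Shannon's distortion-rate function is
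$$
D_P(R)=\inf\{\mathbb E\,\rho(X_1,Y_1):\ X_1\sim P,\ I(X_1;Y_1)\le R\}.
$$

For a block length $n$, put $M=\lfloor 2^{nR}\rfloor$, so that $M\ge 2^{nR-1}$. A *codebook* is a list $C$ of $M$ words in $\mathcal Y^n$, with repetitions allowed. Write
$$
\rho_n(x,y)=\frac1n\sum_{i=1}^n\rho(x_i,y_i),\qquad \rho_n(x,C)=\min_{y\in C}\rho_n(x,y),
$$
$$
D(P,C)=\int\rho_n(x,C)\,dP^n(x),\qquad \widehat D_n(P)=\inf_C D(P,C).
$$

A *two-stage code* for a family $\{P_\theta:\theta\in\Theta\}$ consists of parameters $\theta_1,\dots,\theta_N\in\Theta$, codebooks $C_1,\dots,C_N$, and a measurable map $J:\mathcal X^n\to\{1,\dots,N\}$. Let $X$ be the current source block and $Z$ the preceding one. The encoder sends $J(Z)$, followed by the index of a word of $C_{J(Z)}$ nearest to $X$. The decoder outputs that word and the estimate $\hat\theta=\theta_{J(Z)}$. Ties are always broken by least index.

In the terminology of [1], this is an $(n,n)$-block code with first-stage encoder $J$ and parameter decoder $j\mapsto\theta_j$. Its rate is $n^{-1}\log(NM)$. Its redundancy on the i.i.d. source with marginal $P_\theta$ is
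$$
\delta_\theta=\mathbb E_\theta\,\rho_n(X,C_{J(Z)})-D_{P_\theta}(R).
$$

**Theorem.** *Let $\Theta\subset\mathbb R^k$ be bounded. Suppose there are $r,\beta>0$ such that $d(P_\theta,P_\eta)\le\beta|\theta-\eta|$ whenever $\theta,\eta\in\Theta$ and $|\theta-\eta|<r$. Then for every $n\ge1$ there is a two-stage code with $N\le An^{k/2}$, where $A$ depends only on $\Theta,r,\beta$, that has the following properties. Put*
$$
a_n=\frac3{\sqrt n}+2\sqrt{\frac{\ln(nN)}n},\qquad b_n=\sqrt{\frac{2\ln(8nR+16)}n}.
$$

*(i) The rate lies between $R-1/n$ and $R+(\log N)/n$, so it is $R+O(\log n/n)$.*

*(ii) For every $\theta\in\Theta$, $\ \Pr_\theta\{d(P_\theta,P_{\hat\theta})>a_n\}\le 2/n^2$. Consequently, almost surely, $d(P_\theta,P_{\hat\theta})\le a_n=O(\sqrt{\log n/n})$ for all large $n$.*

*(iii) For every $\theta\in\Theta$, $\ 0\le\delta_\theta\le K(2a_n+b_n+5/n)=O(\sqrt{\log n/n})$.*

### What was known

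Raginsky's main theorem [1, Theorem 1] asserts the three $O(\cdot)$ conclusions above. It allows the constant in (iii) to depend on $\theta$, and it makes four further assumptions:

- The sources have densities $p_\theta$ on a subset of a Euclidean space.
- The sets $\{p_\theta>p_\eta\}$ form a VC class.
- $\inf_y\rho(x,y)=0$ for every $x$.
- Optimal block codes exist for every $n$ and $\theta$.

The only proof I know of is the one in [1] and its journal version [2]. The extension to mixing sources [3] also relies on VC theory. That proof builds on the two-stage codes of Chou, Effros and Gray [4]. It analyzes a minimum-distance estimator over all of $\Theta$ by the VC inequalities, quantizes the estimate, and applies a quantizer mismatch bound. It then invokes
$$
\widehat D_n(P)=D_P(R)+O_{P,R}\big(\sqrt{\log n/n}\big).\tag{1}
$$

Estimate (1), adapted from Linder, Lugosi and Zeger [5], carries much of the difficulty. It is quoted in [1]. It is proved in an appendix of [2], using Csiszár's parametric representation of the distortion-rate function, random coding and large-deviation estimates. That argument requires $D_P(R)>0$, and its constant depends on the derivative of $D_P$ at $R$.

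Sharper redundancy bounds for a known source hold under regularity conditions, as in Yang and Zhang [6] and, for variable-rate codes, Fan [7]. Mahmood and Wagner [8] obtain uniform bounds of order $n^{-1/2}$, up to logarithmic factors, for variable-rate codes on finite alphabets.

### What is new

The main new ingredient is the proof of the Lemma in Section 3, which gives (1) with an explicit constant valid for every source. It compares a random codebook with the output of an *arbitrary* test channel of mutual information at most $R$. Fano's inequality shows that the codebook does at least as well with probability $\Omega(1/n)$. Concentration then shows that it does almost as well on average. No optimal test channel, parametric representation, typical set or moment bound on the information density is needed.

The second simplification is to discretize $\Theta$ before estimating. The estimator is then Yatracos's original finite one [9] (see also [10, Chapter 7]), and a union bound replaces VC theory. I claim no novelty for this estimator or its analysis.

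Following Fano's inequality by concentration is the classical route to *strong converses* of Ahlswede, Gács and Körner [11]; see also Marton [12]. Here it is used to construct a code. The probability that a random word beats a given word is also central to the one-shot analysis of Elkayam and Feder [13]. To my knowledge, the argument of Section 3 has not appeared before.

## 2. Two standard inequalities

We include their short proofs so that the whole argument is visible.

**Fano's inequality.** *If $\mu,\nu$ are probability measures and $\nu(E)\le2^{-s}$, then*
$$
s\,\mu(E)\le \mathrm{KL}(\mu\|\nu)+1.\tag{F}
$$

Indeed, put $p=\mu(E)$ and $q=\nu(E)$. Jensen's inequality, applied on $E$ and on its complement, gives
$$
\mathrm{KL}(\mu\|\nu)\ge p\log\frac pq+(1-p)\log\frac{1-p}{1-q}\ge p\log\frac1q-1.
$$
The last step uses that binary entropy is at most $1$.

**McDiarmid's inequality** [14]. *Let $F$ be a measurable function of $n$ independent random variables that changes by at most $c/n$ when one of them is changed. Then, for $t\ge0$,*
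$$
\Pr\{F\le\mathbb EF-t\}\le e^{-2nt^2/c^2},\tag{M}
$$
*and the same bound holds for $\Pr\{F\ge \mathbb EF+t\}$.*

Indeed, reveal the variables one at a time. Given the past, each martingale increment has mean zero and lies in an interval of length $c/n$. The second derivative of its log-moment-generating function is the variance of a law on that interval, so it is at most $c^2/(4n^2)$. Hence $\mathbb Ee^{\lambda(F-\mathbb EF)}\le e^{\lambda^2c^2/(8n)}$ for all real $\lambda$. Apply Markov's inequality with $\lambda=\mp4nt/c^2$.

## 3. Coding a known source

**Lemma.** *For every probability measure $P$ on $\mathcal X$ and every $n\ge1$,*
$$
D_P(R)\le\widehat D_n(P)\le D_P(R)+Kb_n.
$$

**Proof.** Take any pair $(X_1,Y_1)$ with $X_1\sim P$ and $I(X_1;Y_1)\le R$. Let the blocks $X$ and $Y$ be formed from $n$ independent copies $(X_i,Y_i)$ of this pair. Let $W_1,\dots,W_{8M}$ be independent copies of $Y$, independent of $(X,Y)$. Consider the event
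$$
E=\{\rho_n(X,Y)<\rho_n(X,W_m)\text{ for all }m\}.
$$

Let $\mu$ be the joint law of $(X,Y,W_1,\dots,W_{8M})$, and let $\nu$ be the product of the laws of these blocks. Then
$$
\mathrm{KL}(\mu\|\nu)=nI(X_1;Y_1)\le nR.
$$
Under $\nu$, each of the $8M+1$ words $Y,W_1,\dots,W_{8M}$ is equally likely to be the unique word nearest to $X$. Therefore $\nu(E)\le1/(8M+1)\le2^{-(nR+2)}$. By (F), $(nR+2)\mu(E)\le nR+1$, that is,
$$
\mu(E^c)\ge\frac1{nR+2}.
$$

Split the $W_m$ into eight codebooks. On $E^c$, at least one of them reproduces $X$ at least as well as $Y$ does. By the union bound, some fixed one of the eight does so with probability at least $1/(8nR+16)$. This codebook is independent of $(X,Y)$, so it has a realization $C$ for which
$$
\Pr\{F\le0\}\ge\frac1{8nR+16},\qquad\text{where }F=\rho_n(X,C)-\rho_n(X,Y).
$$

Changing one pair $(X_i,Y_i)$ changes $F$ by at most $2K/n$. If $\mathbb EF>Kb_n$, then (M) with $t=\mathbb EF$ gives
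$$
\Pr\{F\le0\}<e^{-nb_n^2/2}=\frac1{8nR+16},
$$
a contradiction. Hence $D(P,C)\le\mathbb E\,\rho(X_1,Y_1)+Kb_n$. Taking the infimum over the pair $(X_1,Y_1)$ proves the upper bound.

The lower bound is the usual converse. Given a codebook $C$, let $V$ be its word nearest to $X\sim P^n$, and let $T$ be an independent uniform index in $\{1,\dots,n\}$. Then $X_T\sim P$ and $\mathbb E\,\rho(X_T,V_T)=D(P,C)$. Since the $X_i$ are i.i.d.,
$$
I(X_T;V_T)\le\frac1n\sum_i I(X_i;V_i)\le\frac1nI(X;V)\le\frac{\log M}n\le R.
$$
Thus $D(P,C)\ge D_P(R)$. ∎

## 4. Proof of the theorem

**Rate.** Enclose $\Theta$ in a cube of side $L>0$, and put $\gamma=\max(\beta,2/r)$. Cover this cube by a grid of cubes of diameter $1/(\gamma\sqrt n)$. Choose one point of $\Theta$ from each grid cube that meets $\Theta$. Call these points $\theta_1,\dots,\theta_N$, and write $P_j=P_{\theta_j}$. Then
$$
N\le(1+L\gamma\sqrt{kn})^k\le An^{k/2},\qquad A=(1+L\gamma\sqrt k)^k.
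$$
Since $2^{nR-1}\le M\le2^{nR}$, this gives (i). By the Lipschitz condition, every $P_\theta$ is within variational distance $1/\sqrt n$ of some $P_i$.

**Identification.** Let $p_j$ be a density of $P_j$ with respect to $P_1+\dots+P_N$, and put $B_{ij}=\{p_i>p_j\}$. For a finite signed measure $\sigma$, define the seminorm
$$
\|\sigma\|=\max_{i,j}|\sigma(B_{ij})|.
$$
For any probability measures $P,Q$ we have $\|P-Q\|\le d(P,Q)$. Moreover $\|P_i-P_j\|=d(P_i,P_j)$, because $B_{ij}$ attains the supremum defining $d(P_i,P_j)$.

Let $\widehat P$ be the empirical distribution of the block $Z$. Define $J=J(Z)$ as the index $j$ minimizing $\|P_j-\widehat P\|$.

Let $P=P_\theta$ be the true source, and choose $i$ with $d(P,P_i)\le1/\sqrt n$. By the triangle inequality and the choice of $J$,
$$
d(P,P_J)\le\frac1{\sqrt n}+\|P_i-P_J\|\le\frac1{\sqrt n}+2\|P_i-\widehat P\|\le\frac3{\sqrt n}+2\|P-\widehat P\|.
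$$
Apply both tails of (M) to each of the $N^2$ frequencies that define $\|P-\widehat P\|$, with $c=1$ and $t=\sqrt{\ln(nN)/n}$. This gives
$$
\Pr\{d(P,P_J)>a_n\}\le2N^2e^{-2nt^2}=2/n^2.
$$
The Borel–Cantelli lemma completes the proof of (ii). Since $d\le1$, we also have
$$
\mathbb E\,d(P,P_J)\le a_n+2/n^2.\tag{2}
$$

**Distortion.** As a function of any one coordinate of $x$, the quantity $\rho_n(x,C)$ takes values in an interval of length $K/n$. Changing the law of that coordinate from $P$ to $Q$ therefore changes its expectation by at most $(K/n)\,d(P,Q)$. Doing this for the $n$ coordinates in turn gives
$$
|D(P,C)-D(Q,C)|\le K\,d(P,Q)\quad\text{for every }C.
$$
Taking infima over $C$ gives $|\widehat D_n(P)-\widehat D_n(Q)|\le K\,d(P,Q)$ as well.

Choose $C_j$ with $D(P_j,C_j)\le\widehat D_n(P_j)+K/n$. (If optimal codes exist, as assumed in [1], their codebooks will do.) The last two bounds show that, for every $j$,
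$$
\widehat D_n(P)\le D(P,C_j)\le\widehat D_n(P)+2K\,d(P,P_j)+K/n.\tag{3}
$$
The blocks $X$ and $Z$ are independent, so the two-stage code has expected distortion $\mathbb E\,D(P,C_J)$. Put $j=J$ in (3), take expectations, and use (2) and the Lemma:
$$
0\le\delta_\theta\le Kb_n+2K\Big(a_n+\frac2{n^2}\Big)+\frac Kn\le K\Big(2a_n+b_n+\frac5n\Big).
$$
This is (iii). ∎

## 5. Remarks

**Uniformity.** The bound in (iii) does not depend on $\theta$. The codes are therefore strongly minimax universal, whereas [1, 2] assert weak minimax universality. The parametrization was used only to produce a $1/\sqrt n$-net of polynomial size in variational distance. The same proof applies to any family with such nets.

**Dropping the VC condition enlarges the class of families.** For $x\in[0,1)$, let $r_m(x)=1$ if the $m$th binary digit of $x$ is $1$, and $r_m(x)=-1$ otherwise. Take
$$
\Theta=\{2^{-m}:m\ge1\},\qquad p_{2^{-m}}=1+2^{-m}r_m.
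$$
For distinct $\theta,\eta\in\Theta$ we have $d(P_\theta,P_\eta)\le(\theta+\eta)/2\le\frac32|\theta-\eta|$, so the theorem applies.

However, $\{p_{2^{-m}}>p_{2^{-m-1}}\}=\{r_m=1\}$, and these sets shatter arbitrarily large finite sets. To see this, list the subsets of $\{1,\dots,\ell\}$ as $S_1,\dots,S_{2^\ell}$. For each $i\le\ell$, choose $x_i$ whose $m$th digit, for $m\le2^\ell$, is $1$ exactly when $i\in S_m$.

## References

1. M. Raginsky, "Joint universal lossy coding and identification of i.i.d. vector sources," *Proc. IEEE ISIT*, 2006. arXiv:cs/0601074.
2. M. Raginsky, "Joint fixed-rate universal lossy coding and identification of continuous-alphabet memoryless sources," *IEEE Trans. Inform. Theory* 54 (2008). arXiv:cs/0512015.
3. M. Raginsky, "Joint universal lossy coding and identification of stationary mixing sources with general alphabets," *IEEE Trans. Inform. Theory* 55 (2009). arXiv:0901.1904.
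4. P. A. Chou, M. Effros and R. M. Gray, "A vector quantization approach to universal noiseless coding and quantization," *IEEE Trans. Inform. Theory* 42 (1996), 1109–1138.
5. T. Linder, G. Lugosi and K. Zeger, "Rates of convergence in the source coding theorem, in empirical quantizer design, and in universal lossy source coding," *IEEE Trans. Inform. Theory* 40 (1994), 1728–1740.
6. E.-H. Yang and Z. Zhang, "On the redundancy of lossy source coding with abstract alphabets," *IEEE Trans. Inform. Theory* 45 (1999).
7. Y. Fan, "Exact redundancy under average and almost-sure distortion constraints," arXiv:2611.19729, 2026.
8. A. Mahmood and A. B. Wagner, "Minimax rate-distortion," arXiv:2202.04481, 2022.
9. Y. G. Yatracos, "Rates of convergence of minimum distance estimators and Kolmogorov's entropy," *Ann. Statist.* 13 (1985), 768–774.
10. L. Devroye and G. Lugosi, *Combinatorial Methods in Density Estimation*, Springer, 2001.
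11. R. Ahlswede, P. Gács and J. Körner, "Bounds on conditional probabilities with applications in multi-user communication," *Z. Wahrscheinlichkeitstheorie verw. Gebiete* 34 (1976), 157–177.
12. K. Marton, "A simple proof of the blowing-up lemma," *IEEE Trans. Inform. Theory* 32 (1986), 445–446.
13. N. Elkayam and M. Feder, "One shot approach to lossy source coding under average distortion constraints," arXiv:2001.03983, 2020.
14. C. McDiarmid, "On the method of bounded differences," in *Surveys in Combinatorics 1989*, Cambridge University Press, 148–188.
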